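\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\renewcommand{\labelenumi}{\roman{enumi})}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\id}{id}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Optimal constants for approximate group actions]{Optimal constants for approximate group actions:\\ Uniform and probabilistic}
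\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Becker and Chapman showed that a function of uniform defect $\delta$ from a discrete amenable group to $\Sym(n)$ lies within distance $2039\delta$ of an action on at most $(1+1218\delta)n$ points. We prove that the optimal constant for the distance is $11/2$. In the probabilistic version we lower their constant $2913$ to $9/2$, which is again optimal. Consequently, the soundness constant of the three-query test for group actions is exactly $2/9$. Our actions use at most $(1+\frac94\delta)n$ points. If a larger multiple of $\delta$ is allowed for the distance, then $9/4$ can be replaced by any number above $1/2$, but by no number below $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

Ulam's stability problem \cite{Ulam} asks when a function between groups that is almost multiplicative must lie near a homomorphism. Kazhdan \cite{Kazhdan} gave a positive answer for functions from amenable groups to unitary groups with the operator norm. This paper concerns functions from amenable groups to symmetric groups, and determines how far from a homomorphism such a function can be.

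For $n\le N$, $\sigma\in\Sym(n)$ and $\tau\in\Sym(N)$, the normalized Hamming distance is
\[
d^H(\sigma,\tau)=1-\frac1N\left|\{x\in[n]\mid\sigma(x)=\tau(x)\}\right|\,,
\]
where $[n]=\{1,\dots,n\}$. Thus each added point counts as a disagreement. Given a group $\Gamma$ and functions $f\colon\Gamma\to\Sym(n)$ and $h\colon\Gamma\to\Sym(N)$, put
\[
\defect_\infty(f)=\sup_{\gamma_1,\gamma_2\in\Gamma}d^H\big(f(\gamma_1\gamma_2),f(\gamma_1)f(\gamma_2)\big)\,,\qquad
d_\infty(f,h)=\sup_{\gamma\in\Gamma}d^H\big(f(\gamma),h(\gamma)\big)\,.
\]
For finite $\Gamma$, Glebsky and Rivera \cite{GR} bounded the distance from $f$ to a homomorphism by a multiple of $\defect_\infty(f)$ that depends on $\Gamma$. Kun and Thom \cite{KT} asked for a bound independent of the group. The following theorem provides one.

\begin{thm*}[Becker and Chapman 2020, {\cite[Theorem 1.2]{BC}}]
For every function $f$ from a discrete amenable group $\Gamma$ to $\Sym(n)$, some homomorphism $h\colon\Gamma\to\Sym(N)$ satisfies $d_\infty(f,h)\le2039\defect_\infty(f)$ and $n\le N\le(1+1218\defect_\infty(f))n$.
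\end{thm*}

This theorem is an ingredient in Thom's recent proof that $\SL_d(\ZZ)$, $d\ge6$, is pointwise flexibly stable \cite{Thom}. To our knowledge, its constants have not been improved. Our main result is the optimal form of the distance bound.

\begin{thm}[Uniform stability with constant $11/2$]\label{thm:uniform}
For every function $f$ from a discrete amenable group $\Gamma$ to $\Sym(n)$, some homomorphism $h\colon\Gamma\to\Sym(N)$ satisfies
\[
d_\infty(f,h)\le\tfrac{11}2\defect_\infty(f)\qquad\text{and}\qquad n\le N\le\left(1+\tfrac94\defect_\infty(f)\right)n\,.
\]
\end{thm}

The constant cannot be lowered, even for finite groups and arbitrarily small defects.

\begin{thm}[The constant $11/2$ is optimal]\label{thm:uniform-sharp}
Let $0<\delta\le1/18$ and $\eps>0$. There are a finite group $\Gamma$ and a function $f\colon\Gamma\to\Sym(n)$ with $\defect_\infty(f)\le\delta$, such that $d_\infty(f,h)\ge\frac{11}2\delta-\eps$ for all $N\ge n$ and all homomorphisms $h\colon\Gamma\to\Sym(N)$.
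\end{thm}

One may instead try to add as few points as possible, while keeping the distance linear in the defect.

\begin{thm}[The optimal number of added points]\label{thm:points}
For every $c>1/2$ there is $C>0$ with the following property. For every function $f$ from a discrete amenable group $\Gamma$ to $\Sym(n)$, some homomorphism $h\colon\Gamma\to\Sym(N)$ satisfies $d_\infty(f,h)\le C\defect_\infty(f)$ and $n\le N\le(1+c\defect_\infty(f))n$. For $c<1/2$ there is no such $C$.
\end{thm}

We do not determine the smallest $c$ that is compatible with $C=11/2$. It lies between $1/2$ and $9/4$.

\subsection{Probabilistic stability and the soundness of homomorphism testing}

Let $m$ be a right-invariant finitely additive probability measure on $\Gamma$. For finite $\Gamma$, this is the uniform measure. The averaged versions of the defect and the distance are
\begin{align*}
\defect_1(f)&=\int\!\!\int d^H\big(f(\gamma_1\gamma_2),f(\gamma_1)f(\gamma_2)\big)\,dm(\gamma_1)\,dm(\gamma_2)\,,\\
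d_1(f,h)&=\int d^H\big(f(\gamma),h(\gamma)\big)\,dm(\gamma)\,.
\end{align*}
When $m$ is also left and inverse invariant, \cite[Theorem 1.6]{BC} gives a homomorphism $h$ with $d_1(f,h)\le2913\defect_1(f)$ and $N\le(1+1740\defect_1(f))n$. We need only right invariance.

\begin{thm}[Probabilistic stability with constant $9/2$]\label{thm:mean}
For $\Gamma$ and $m$ as above and every function $f\colon\Gamma\to\Sym(n)$, some homomorphism $h\colon\Gamma\to\Sym(N)$ satisfies
\[
d_1(f,h)\le\tfrac92\defect_1(f)\qquad\text{and}\qquad n\le N\le\left(1+\tfrac94\defect_1(f)\right)n\,.
\]
\end{thm}

\begin{thm}[The constant $9/2$ is optimal]\label{thm:mean-sharp}
Let $0<\delta\le1/9$ and $\eps>0$. There are a group $\Gamma$ of prime order and a function $f\colon\Gamma\to\Sym(n)$ with $\defect_1(f)\le\delta$, such that $d_1(f,h)\ge\frac92\delta-\eps$ for all $N\ge n$ and all homomorphisms $h\colon\Gamma\to\Sym(N)$.
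\end{thm}

For finite $\Gamma$, the tester of \cite{BC} draws $\gamma_1,\gamma_2\in\Gamma$ and $x\in[n]$ at random, and rejects if $f(\gamma_1\gamma_2)x\ne f(\gamma_1)f(\gamma_2)x$. Its rejection probability is $\defect_1(f)$. Hence a function at mean distance at least $\eps$ from every homomorphism is rejected with probability at least $\frac29\eps$, and the factor $2/9$ is best possible. The previous factor was $1/2913$; it appears in \cite[Section 3]{CL}, rounded to $1/3000$, as a bound on the Cheeger constant of the multiplication table presentation of a finite group.

The number $2/9$ is familiar from the Blum--Luby--Rubinfeld test \cite{BLR}, in which the target group carries the discrete metric. Ben-Or, Coppersmith, Luby and Rubinfeld \cite{BCLR} proved that a function rejected by that test with probability below $2/9$ is close to a homomorphism, and an example of Coppersmith shows that this threshold is tight.

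\begin{rem*}
Our proofs also apply when disagreements are normalized by $n$ rather than $N$, that is, when $d^H$ is replaced by $\frac Nnd^H$. They then give the exact answer for \emph{every} $\delta$. The supremum, over all amenable groups and all functions of defect at most $\delta$, of the distance to the set of homomorphisms is $\min\{1,\frac{11}2\delta\}$ in the uniform setting and $\min\{1,\frac92\delta\}$ in the probabilistic one. See Theorem \ref{thm:main}, (\ref{eq:mean-example}) and (\ref{eq:uniform-example}).
\end{rem*}

\subsection{The structure of the paper and the ideas of the proofs}

Section \ref{sec:stable} contains the proofs of Theorems \ref{thm:uniform} and \ref{thm:mean}. We attach to $f$ a graph on $\Gamma\times[n]$, on which $\Gamma$ acts by automorphisms. Neighborhoods of vertices whose edge boundary is below $2/9$ fall into finitely many classes, and $\Gamma$ permutes these classes. This is the action we are looking for. The step is the counterpart of the majority votes in \cite{BCLR,BC}. Each class has a canonical \emph{core}, obtained by minimizing the boundary. Here we borrow the method of atoms from the theory of vertex-transitive graphs \cite{Watkins,Hamidoune}, and $k$-submodularity and persistence from combinatorial optimization \cite{HK,IWY}. The cores suffice for the constant $9/2$. To reach $11/2$ we must discard some of them and enlarge the others.

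Theorem \ref{thm:points} is proved in Section \ref{sec:points}, and Theorems \ref{thm:uniform-sharp} and \ref{thm:mean-sharp} in Section \ref{sec:examples}. Both constructions in Section \ref{sec:examples} start from Coppersmith's example, which rounds an integer to the nearest multiple of $3$.

\section{Sharp flexible stability of amenable groups}\label{sec:stable}

\subsection{The setup for Theorems \ref{thm:uniform} and \ref{thm:mean}}

Throughout Sections \ref{sec:stable} and \ref{sec:points}, we fix an amenable group $\Gamma$, a right-invariant measure $m$ on it, and a function $f\colon\Gamma\to\Sym(n)$. Put
\[
\delta(\gamma)=\int d^H\big(f(g\gamma),f(g)f(\gamma)\big)\,dm(g)\qquad\text{and}\qquad\delta=\int\delta(\gamma)\,dm(\gamma)=\defect_1(f)\,.
\]
Both quantities are at most $\defect_\infty(f)$, so the next theorem implies Theorems \ref{thm:uniform} and \ref{thm:mean}.

\begin{thm}\label{thm:main}
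Each of the following holds for some homomorphism $h\colon\Gamma\to\Sym(N)$ with $n\le N\le(1+\frac94\delta)n$.
\begin{enumerate}
\item $N\,d_1(f,h)\le\frac92\delta n$.
\item $N\,d^H(f(\gamma),h(\gamma))\le\left(\frac92\delta+\delta(\gamma)\right)n$ for every $\gamma\in\Gamma$.
\end{enumerate}
\end{thm}

\subsubsection{The graph of $f$}

We will minimize over sets, and for this we need a countably additive measure. Let $B$ be the Stone--\v Cech compactification of $\Gamma$. If $\Gamma$ is finite, then $B=\Gamma$ and the topology can be ignored. Bounded functions on $\Gamma$ are identified with continuous functions on $B$, so $m$ becomes a Radon probability measure on $B$. Let
\[
\Omega_0=\Gamma\times[n]\subset\Omega=B\times[n]\,,
\]
and let $\mu$ be the product of $m$ and the counting measure. Thus $\mu(\Omega)=n$. Subsets of $\Omega$ and functions on $\Omega$ are taken to be measurable, and are considered up to null sets. Integrals over $\Omega$ are with respect to $\mu$. The formula $\gamma\cdot(g,x)=(g\gamma^{-1},x)$ extends to a measure-preserving action of $\Gamma$ on $\Omega$.

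The sets $\{g\}\times[n]$ are the \emph{fibers} of $\Omega$. A \emph{section} is a set that meets each fiber exactly once, and a \emph{partial section} meets each fiber at most once. Sections have measure $1$. For $u=(g,x)\in\Omega_0$, the \emph{neighborhood} $T_u$ is the closure of
\[
\{(g',f(g'g^{-1})x)\mid g'\in\Gamma\}\,.
\]
For fixed $g$, the sets $T_{(g,x)}$ partition $\Omega$ into clopen sections. Moreover, $\gamma T_u=T_{\gamma u}$. Write $T_x$ for $T_{(1,x)}$. Since $\gamma T_x$ is the closure of $\{(g,f(g\gamma)x)\mid g\in\Gamma\}$, we have
\begin{equation}\label{eq:delta-gamma}
\sum_{x\in[n]}\mu\left(\gamma T_x\setminus T_{f(\gamma)x}\right)=\delta(\gamma)n\,.
\end{equation}

For $\psi\in L^2(\Omega)$, let $P\psi$ be the continuous extension to $\Omega$ of the bounded function $u\mapsto\int_{T_u}\psi$. Then $P$ is a bounded operator on $L^2(\Omega)$ that commutes with $\Gamma$. Let $P^*$ be its adjoint. For $R\in\{P,P^*\}$ and $\psi\ge0$,
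\begin{equation}\label{eq:markov}
R\psi\ge0\,,\qquad R\one=\one\,,\qquad\sum_{x\in[n]}R\psi(g,x)=\int\psi\quad\text{for almost every }g\in B\,.
\end{equation}
For $P$ this is immediate. It gives $\int P\psi=\int\psi$, and so $P^*\one=\one$. The last property holds for $P^*$ because $P$ maps a function $(g,x)\mapsto\xi(g)$ to the constant $\int\xi\,dm$. We will often use two consequences of (\ref{eq:markov}): $R\one_U\le\mu(U)$ for every set $U$, and $\sum_lR\one_{U_l}\le1$ for disjoint sets $U_l$.

\subsubsection{Edge boundaries}

For $U,V\subset\Omega$, define
\[
e(U,V)=\int_UP\one_V\qquad\text{and}\qquad\partial U=\mu(U)-e(U,U)=e(U,U^c)=e(U^c,U)\,.
\]
The number $\partial U$ is $\Gamma$-invariant, and it is continuous for the metric $\mu(U\triangle V)$. At the point $u=(g,f(g)x)$ of $T_x$ we have $T_u=g^{-1}T_{f(g)x}$, and so $1-P\one_{T_x}(u)=\mu(gT_x\setminus T_{f(g)x})$. Integrating (\ref{eq:delta-gamma}) therefore gives
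\begin{equation}\label{eq:delta}
\sum_{x\in[n]}\partial T_x=\delta n\,.
\end{equation}

For $W\subset\Omega$, let $W^\flat$ be the part of $W$ that lies in fibers meeting $W$ exactly once. For partial sections $U$ and $V$, put $U\vee V=(U\cup V)^\flat$. This is a partial section containing $U\cap V$. Part (iii) below is the $k$-submodularity of bijection constraints, as in \cite{IWY}.

\begin{lem}\label{lem:cuts}
Let $U,V\subset\Omega$.
\begin{enumerate}
\item $\partial U\ge\mu(U)(1-\mu(U))$. In particular, if $\partial U<2/9$ then $\mu(U)\notin[1/3,2/3]$.
\item $\partial(U\setminus V)+\partial(V\setminus U)\le\partial U+\partial V$.
\item If $U$ and $V$ are partial sections, then $\partial(U\cap V)+\partial(U\vee V)\le\partial U+\partial V$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from $e(U,U)\le\mu(U)^2$. Since $e$ is biadditive,
\begin{equation}\label{eq:submodular}
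\partial U+\partial V-\partial(U\cap V)-\partial(U\cup V)=e(U\setminus V,V\setminus U)+e(V\setminus U,U\setminus V)\ge0\,.
\end{equation}
Replacing $V$ by $V^c$ gives (ii). For (iii), by (\ref{eq:submodular}) it is enough to show that $\partial W^\flat\le\partial W$ for every $W$. By continuity we may assume that $W$ is clopen. Writing $W_g=\{x\mid(g,x)\in W\}$, we have
\[
2\,\partial W=e(W,W^c)+e(W^c,W)=\int_\Gamma\int_\Gamma\left|f(g'g^{-1})W_g\,\triangle\,W_{g'}\right|\,dm(g')\,dm(g)\,.
\]
Passing to $W^\flat$ keeps the sets $W_g$ that are singletons and empties the others. If both $W_g$ and $W_{g'}$ are singletons, the integrand is unchanged. If exactly one is, the integrand was at least $1$ and becomes $1$. If neither is, it becomes $0$.
\end{proof}

\subsection{Good sections and their cores}

Call a section $S$ \emph{good} if $\partial S<2/9$. For sections $S$ and $S'$, the distance $d=\mu(S\setminus S')=\mu(S'\setminus S)$ satisfies
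\begin{equation}\label{eq:gap}
2d(1-d)\le\partial S+\partial S'
\end{equation}
by Lemma \ref{lem:cuts}(i)--(ii). So the distance between good sections is either below $1/3$ or above $2/3$. By the triangle inequality, being at distance below $1/3$ is an equivalence relation on good sections.

\begin{defn}
Let $\calC$ be the set of equivalence classes that contain a neighborhood $T_u$. For $i\in\calC$, let $\beta_i<2/9$ be the least value of $\partial T_u$ among the neighborhoods in $i$.
\end{defn}

The minimum exists because $\partial T_{(g,x)}$ depends only on $x$. The group $\Gamma$ acts on $\calC$, and $\beta_{\gamma i}=\beta_i$.

\begin{prop}\label{prop:cores}
There are partial sections $M_i$, $i\in\calC$, with the following properties.
\begin{enumerate}
\item The $M_i$ are pairwise disjoint, $\mu(M_i)>2/3$ and $\gamma M_i=M_{\gamma i}$. In particular, $\calC$ is finite.
\item $\partial U\ge\partial M_i$ for every partial section $U$ with $\mu(U\cap M_i)\ge1/3$.
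\item There is a section $S\in i$ with $M_i\subset S$ and $\partial S\le\beta_i$.
\end{enumerate}
\end{prop}

We call $M_i$ the \emph{core} of $i$, and any section as in (iii) a \emph{completion} of $M_i$.

\begin{proof}
Fix $S\in i$. Call a partial section $U$ \emph{admissible for $S$} if $\mu(U\cap S)\ge1/3$. Let $b$ be the infimum of $\partial U$ over the admissible $U$, and put $\xi(U)=\partial U-b$ and $\eta=2/9-\partial S$.

Suppose that $U$ is admissible and $\xi(U)<\eta$. Then $U\vee S$ is admissible, so Lemma \ref{lem:cuts}(iii) gives $\partial(U\cap S)\le\partial S+\xi(U)<2/9$. By Lemma \ref{lem:cuts}(i),
\begin{equation}\label{eq:large}
\mu(U\cap S)>2/3\,.
\end{equation}
If $V$ is a second such set, then $\mu(U\cap V\cap S)>1/3$. Hence $U\cap V$ and $U\vee V$ are admissible, and
\begin{equation}\label{eq:excess}
\xi(U\cap V)\le\xi(U)+\xi(V)\,.
\end{equation}
Choose admissible sets $U_1,U_2,\dots$ with $\sum_k\xi(U_k)<\eta$, and put $V_l=\bigcap_{k\ge l}U_k$. By (\ref{eq:excess}), induction and continuity, $V_l$ is admissible and $\xi(V_l)\le\sum_{k\ge l}\xi(U_k)$. So the increasing union of the $V_l$ attains the infimum $b$. In the same way, the minimizers are closed under countable intersections. Hence there is a smallest minimizer $M$.

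By (\ref{eq:large}), every minimizer for $S$ is admissible for every $S'\in i$. By symmetry, $S$ and $S'$ have the same minimizers. So $M_i=M$ depends only on $i$, and therefore $\gamma M_i=M_{\gamma i}$. Also, $\mu(M_i)>2/3$ by (\ref{eq:large}).

For (iii), take $S\in i$ with $\partial S=\beta_i$, and put $U=S\vee M$ and $S^+=U\vee M$. Then $S^+$ is the section that agrees with $M$ on the fibers meeting $M$, and with $S$ on the other fibers. The set $S\cap M=U\cap M$ is admissible, so its boundary is at least $\partial M$. Two applications of Lemma \ref{lem:cuts}(iii) give $\partial S^+\le\partial U\le\partial S$. Finally, $S^+\in i$ by (\ref{eq:large}). This proves (iii). A set $U$ as in (ii) is admissible for $S^+$, which proves (ii).

It remains to prove disjointness. Let $i\ne j$. Completions of $M_i$ and $M_j$ lie in different classes, so $\mu(M_i\cap M_j)<1/3$. Hence $M_i\setminus M_j$ is admissible for a completion of $M_i$, and $M_j\setminus M_i$ is admissible for a completion of $M_j$. By Lemma \ref{lem:cuts}(ii), both are minimizers. Since $M_i$ is the smallest minimizer, $M_i\setminus M_j=M_i$.
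\end{proof}

We use the following notation from now on:
\[
t_i=\mu(M_i)\,,\quad a_i=1-t_i\,,\quad b_i=\partial M_i\,,\quad k_i=P\one_{M_i}\,,\quad s_i=\int_{M_i}(t_i-k_i)=b_i-a_it_i\,.
\]
Note that $0\le k_i\le t_i$, and that $s_i$ measures the edges missing inside $M_i$. We have
\begin{equation}\label{eq:numerics}
a_i<\tfrac13\,,\qquad\tfrac23a_i\le a_it_i\le b_i\le\beta_i<\tfrac29\,,\qquad0\le s_i<\tfrac29-a_it_i=\left(t_i-\tfrac13\right)\left(t_i-\tfrac23\right).
\end{equation}
Let $\phi(y)=\min\{1,\max\{0,3y-1\}\}$. If $y_l\ge0$ and $\sum y_l\le1$, then $\sum\phi(y_l)\le1$. Indeed, if two or more terms are positive, then the sum is at most $3-2$.

\begin{lem}\label{lem:count}
We have
\begin{enumerate}
\item $n-\sum_{i\in\calC}\left(1-\frac92\beta_i\right)\le\frac92\delta n$.
\item $\sum_{i\in\calC}b_i\le\frac32\delta n$ and $|\calC|\le\left(1+\frac94\delta\right)n$.
\end{enumerate}
\end{lem}

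\begin{proof}
The sections $T_x$, $x\in[n]$, are disjoint, so the good ones among them lie in distinct classes. Hence $\sum_x(1-\frac92\partial T_x)\le\sum_i(1-\frac92\beta_i)$, and (i) follows from (\ref{eq:delta}).

Let $u\in\Omega_0$. If $\phi(k_i(u))>0$, then $\partial T_u\ge b_i$ by Proposition \ref{prop:cores}(ii). Since $\sum_ik_i\le1$, we get $\partial T_u\ge\sum_ib_i\phi(k_i(u))$. By (\ref{eq:numerics}),
\[
\int\phi(k_i)\ge\int_{M_i}\frac{k_i-1/3}{t_i-1/3}=t_i-\frac{s_i}{t_i-1/3}>\frac23\,.
\]
Integrating over $u$ and using (\ref{eq:delta}), we obtain $\delta n\ge\frac23\sum b_i$. Finally, $\sum t_i\le n$, so $|\calC|-n\le\sum a_i\le\frac32\sum b_i\le\frac94\delta n$.
\end{proof}

\subsection{Construction of the homomorphism}\label{subsec:construct}

Let $I\subset\calC$ be $\Gamma$-invariant. A \emph{matching} is an injection $\iota\colon E\to I$, where $E\subset[n]$. A point $x\in[n]$ is \emph{$\gamma$-consistent} if $x$ and $f(\gamma)x$ lie in $E$ and $\iota(f(\gamma)x)=\gamma\iota(x)$. Let $A_\iota(\gamma)$ be the number of $\gamma$-consistent points, and put
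\[
\err_\iota(\gamma)=n+|I|-|E|-A_\iota(\gamma)\,.
\]

\begin{lem}\label{lem:glue}
For every matching $\iota$ there is a homomorphism $h\colon\Gamma\to\Sym(N)$, where $N=\max\{n,|I|\}\le(1+\frac94\delta)n$, such that $N\,d^H(f(\gamma),h(\gamma))\le\err_\iota(\gamma)$ for all $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
Extending $\iota$ does not increase $\err_\iota$, so we may assume that $|E|=\min\{n,|I|\}$. Glue $[n]$ to $I$ along $\iota$. The resulting set has $n+|I|-|E|=N$ points. Let $h$ be the given action on $I$, and the trivial action on $[n]\setminus E$. Then $h(\gamma)$ agrees with $f(\gamma)$ at every $\gamma$-consistent point. The bound on $N$ comes from Lemma \ref{lem:count}(ii).
\end{proof}

We will find matchings by means of the Birkhoff--von Neumann theorem, in the following standard form. Call a nonnegative $[n]\times I$ matrix \emph{substochastic} if all of its row and column sums are at most $1$. Every such matrix is a convex combination of incidence matrices of matchings.

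\subsection{Proof of Theorem \ref{thm:main}(i)}

Take $I=\calC$. For a matching $\iota$, let $Z_i$ be the closure of $\{(g,x)\in\Gamma\times E\mid\iota(x)=gi\}$. These sets are disjoint partial sections, and $\sum\mu(Z_i)=|E|$. By right invariance, $\sum e(Z_i,Z_i)=\int A_\iota\,dm$. Hence
\begin{equation}\label{eq:mean-err}
\int\err_\iota\,dm=n-\sum_{i\in\calC}\big(\mu(Z_i)+e(Z_i,Z_i)-1\big)\,.
\end{equation}
Moreover, $e(Z_i,Z_i)\ge e(Z_i,M_i)-\mu(M_i\setminus Z_i)$, and so
\begin{equation}\label{eq:Z}
\mu(Z_i)+e(Z_i,Z_i)\ge\int_{Z_i\cap M_i}(2+k_i)-t_i\,.
\end{equation}
By (\ref{eq:markov}), the matrix $(k_i(1,x))$ is substochastic, and hence so is $(\phi(k_i(1,x)))$. Choose $\iota$ at random so that $\iota(x)=i$ with probability $\phi(k_i(1,x))$. Since $k_i(g,x)=k_{gi}(1,x)$, the expectation of $\one_{Z_i}$ is $\phi(k_i)$. We claim that
\begin{equation}\label{eq:mean-claim}
\int_{M_i}\phi(k_i)(2+k_i)-t_i\ge2-\tfrac92b_i\,.
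\end{equation}
Granting this, (\ref{eq:Z}) shows that the expectation of (\ref{eq:mean-err}) is at most $n-\sum(1-\frac92b_i)$. This is at most $\frac92\delta n$ by Lemma \ref{lem:count}(i). Applying Lemma \ref{lem:glue} to a matching that does at least as well as the average completes the proof.

To prove (\ref{eq:mean-claim}), drop the index $i$. Put $c=9$ if $t\le3/4$, and $c=(2+t)/(t-1/3)$ if $t>3/4$. In the second case $1\le c\le7$. We first check that
\begin{equation}\label{eq:line}
\phi(y)(2+y)\ge2+t-c(t-y)\qquad\text{for }0\le y\le t\,.
\end{equation}
For $y\ge2/3$ this holds because $c\ge1$. Let $y\le2/3$. If $t\le3/4$, then the right side is at most $9y-\frac{10}3=(3y-1)(2+y)-3(y-\frac23)^2$, which is at most the left side. If $t>3/4$, then the right side equals $c(y-\frac13)$, while the left side is at least $7\max\{0,y-\frac13\}$.

By (\ref{eq:line}), the left side of (\ref{eq:mean-claim}) is at least $t+t^2-cs$. Since $b=t(1-t)+s$, it remains to verify that
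\[
\left(c-\tfrac92\right)s\le(1-t)\left(\tfrac72t-2\right).
\]
As $c\ge9/2$, we may replace $s$ by its upper bound $(t-\frac13)(t-\frac23)$. For $t\le3/4$, the inequality becomes $(2t-1)(4t-3)\le0$, which is true. For $t>3/4$, the left side becomes $(1-t)(\frac72t-\frac73)$, and the inequality is again true.\qed

\subsection{Proof of Theorem \ref{thm:main}(ii)}

A random matching is no longer enough, because a single matching must now work for all $\gamma$. We will use a matching of maximum weight.

\subsubsection{From packings to matchings}

\begin{defn}
A \emph{packing} is a family $(p_i)_{i\in I}$ of nonnegative functions on $\Omega$, indexed by a $\Gamma$-invariant set $I\subset\calC$, such that $p_{\gamma i}(\gamma u)=p_i(u)$ for all $\gamma$ and $i$, and the matrix $(p_i(g,x))_{x,i}$ is substochastic for almost every $g\in B$. Its \emph{value} is $\sum_{i\in I}\left(2\langle p_i,Pp_i\rangle-1\right)$.
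\end{defn}

\begin{lem}\label{lem:round}
Given a packing $(p_i)_{i\in I}$ of value $v$, there is a matching $\iota$ into $I$ such that $\err_\iota(\gamma)\le n-v+\delta(\gamma)n$ for all $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
The matrix $w(x,i)=\int_{T_x}p_i$ is substochastic. Choose a matching $\iota\colon E\to I$ that maximizes $W=\sum_{x\in E}w(x,\iota(x))$. We may assume that $|E|=\min\{n,|I|\}$.

For $g\in\Gamma$ we have $Pp_i(g,x)=w(x,gi)$. By continuity, for every $g\in B$ the matrix $(Pp_i(g,x))$ is obtained from $w$ by permuting the columns. So $\sum_{x,i}p_i(g,x)Pp_i(g,x)\le W$ by the Birkhoff--von Neumann theorem. Integrating over $g$ gives $v\le2W-|I|$.

Put $\alpha(x)=w(x,\iota(x))$ for $x\in E$, and $\alpha(x)=1/2$ for $x\notin E$. Then
\begin{equation}\label{eq:unmatched}
w(x,i)\le1-\alpha(x)\qquad\text{whenever $x$ is not matched to $i$}\,.
\end{equation}
For $x\in E$ this follows from the bound on row sums. If $x\notin E$, then $i=\iota(x')$ for some $x'$, and $w(x,i)\le w(x',i)$ by maximality. The bound on column sums then gives $w(x,i)\le1/2$.

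Fix $\gamma$. For $x\in[n]$, put $y=f(\gamma)x$ and $d_x=\mu(\gamma T_x\setminus T_y)$. Since $w(x,i)=\int_{\gamma T_x}p_{\gamma i}$ and $0\le p_{\gamma i}\le1$, we have $|w(x,i)-w(y,\gamma i)|\le d_x$ for all $i$. If $x$ is not $\gamma$-consistent, it follows that
\[
\alpha(x)+\alpha(y)-1-d_x\le0\,.
\]
Indeed, use (\ref{eq:unmatched}), taking $i=\iota(x)$ if $x\in E$, or $i=\gamma^{-1}\iota(y)$ if $y\in E$. If neither point is in $E$, the inequality is trivial. For consistent $x$, the left side is at most $1$. Summing over $x$ and using (\ref{eq:delta-gamma}), we get
\[
A_\iota(\gamma)\ge2\sum_x\alpha(x)-n-\delta(\gamma)n=2W-|E|-\delta(\gamma)n\ge v+|I|-|E|-\delta(\gamma)n\,.\qedhere
\]
\end{proof}

In view of Lemmas \ref{lem:count}(i), \ref{lem:glue} and \ref{lem:round}, Theorem \ref{thm:main}(ii) is reduced to the following statement.

\begin{prop}\label{prop:packing}
There is a packing of value at least $\sum_{i\in\calC}\left(1-\frac92\beta_i\right)$.
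\end{prop}

Put $D_i=\frac29-\beta_i>0$ and $\Delta_i=\beta_i-b_i\ge0$. The required value is $\frac92\sum_\calC D_i$. Since $e(M_i,M_i)=1-a_i-b_i$, we have
\begin{equation}\label{eq:core-value}
2e(M_i,M_i)-1=\tfrac92D_i+\tfrac52s_i+\tfrac12\big(9\Delta_i-a_i(5a_i-1)\big)\,.
\end{equation}
So the packing $(\one_{M_i})$ would do if the last term were never negative. Call $i$ \emph{deficient} if $9\Delta_i<a_i(5a_i-1)$. We will enlarge each deficient core towards a completion. The difficulty is that the completion may overlap other cores.

\subsubsection{Discarding cores}

For deficient $i$ we have
\begin{equation}\label{eq:Delta}
\Delta_i<\tfrac1{60}\qquad\text{and}\qquad\Delta_i\le2a_i\left(\tfrac13-a_i\right).
\end{equation}
If $a_i\le3/10$, both bounds follow from $\Delta_i<a_i/18$. If $a_i>3/10$, both follow from $\Delta_i<\frac29-a_it_i=(\frac13-a_i)(\frac23-a_i)$.

For distinct $i,j\in\calC$, write $i\to j$ if $i$ is deficient and $\mu(M_j\setminus S)\le3/5$ for some completion $S$ of $M_i$. This relation is $\Gamma$-invariant.

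\begin{lem}\label{lem:arrows}
If $i\to j$, then $\Delta_i\ge\Delta_j+2D_j$. For each $i$, there are at most two classes $j$ with $i\to j$.
\end{lem}

\begin{proof}
Let $S$ witness $i\to j$, and put $r=\mu(M_j\setminus S)$. The partial section $S\setminus M_j$ contains $M_i$, so
\begin{equation}\label{eq:drop}
\partial S-\partial(S\setminus M_j)\le\Delta_i\,.
\end{equation}
By Lemma \ref{lem:cuts}(i)--(ii) and (\ref{eq:Delta}),
\begin{equation}\label{eq:r}
r(1-r)\le\partial(M_j\setminus S)\le b_j+\Delta_i<\tfrac29+\tfrac1{60}<\tfrac6{25}\,.
\end{equation}
As $r\le3/5$, this forces $r<2/5$.

Let $S'$ be a completion of $M_j$. Write $t_j=\frac23+\eta$ and $\mu(S\cap S')=\frac13-\kappa$, where $\eta,\kappa>0$. Then $r\ge\frac13+\eta+\kappa$, so $\eta$ and $\kappa$ are below $1/15$. From (\ref{eq:numerics}) and (\ref{eq:gap}), respectively,
\[
D_j\le\eta\left(\tfrac13+\eta\right)\le\tfrac25\eta\qquad\text{and}\qquad D_j\le D_i+D_j\le2\kappa\left(\tfrac13+\kappa\right)\le\tfrac45\kappa\,.
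\]
Hence $r-\frac13\ge\frac{15}4D_j$. Also $\frac23-r\ge\frac4{15}$, so $r(1-r)-\frac29=(r-\frac13)(\frac23-r)\ge D_j$. Now (\ref{eq:r}) gives $\Delta_i\ge\frac29+D_j-b_j=\Delta_j+2D_j$.

For the second claim, put $X=S\setminus M_i$, $Y=S\cap M_j\subset X$ and $y=\mu(Y)=t_j-r>\frac4{15}$. Since $e(U,V)\le\mu(U)\mu(V)$ for all $U$ and $V$,
\[
e(X,X)-e(X\setminus Y,X\setminus Y)\le a_i^2-(a_i-y)^2\le\tfrac23y-y^2\,.
\]
Expanding the left side of (\ref{eq:drop}), we obtain
\[
e(M_i,Y)+e(Y,M_i)\ge y\left(\tfrac13+y\right)-\Delta_i>\tfrac4{25}-\Delta_i\,.
\]
On the other hand, $e(M_i,M_i^c)+e(M_i^c,M_i)=2b_i<\frac49-2\Delta_i$. The cores are disjoint, so three classes $j$ with $i\to j$ would give $\Delta_i>\frac{12}{25}-\frac49=\frac8{225}$. This contradicts (\ref{eq:Delta}).
\end{proof}

By the lemma, $\Delta$ strictly decreases along arrows. So we can define a set $I\subset\calC$ recursively, in order of decreasing $\Delta_j$, by the rule
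\[
j\in I\quad\Longleftrightarrow\quad\text{there is no $i\in I$ with $i\to j$}\,.
\]
The rule determines $I$ uniquely, so $I$ is $\Gamma$-invariant. Let $I_0$ be the set of deficient elements of $I$. There are no arrows inside $I$, and every $j\notin I$ receives an arrow from $I_0$. Both parts of Lemma \ref{lem:arrows} together give
\begin{equation}\label{eq:pay}
\sum_{j\notin I}D_j\le\sum_{i\in I_0}\Delta_i\,.
\end{equation}

\subsubsection{Enlarging the remaining cores}

For $i\in I$, let $\lambda_i=P\one_{M_i}+P^*\one_{M_i}$. For each $i\in I_0$, fix a completion $S_i$ of $M_i$. These choices need not be equivariant. Put
\[
Y_i=S_i\cap\bigcup_{j\in I\setminus\{i\}}M_j\qquad\text{and}\qquad U_i=S_i\setminus Y_i\,.
\]
The next lemma shows that removing the overlaps $Y_i$ lowers the total boundary, up to an error controlled by the $s_j$.

\begin{lem}\label{lem:overlap}
$\displaystyle\sum_{i\in I_0}(\partial S_i-\partial U_i)\ge\frac4{15}\sum_{i\in I_0}\mu(Y_i)-2\sum_{j\in I}s_j$.
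\end{lem}

\begin{proof}
Since $e(S_i,S_i)=e(U_i,U_i)+e(Y_i,S_i)+e(U_i,Y_i)$,
\[
\partial S_i-\partial U_i=\int_{Y_i}\left(1-P\one_{S_i}-P^*\one_{U_i}\right).
\]
Also, $\int_{M_j}(2t_j-\lambda_j)=2s_j$. So it is enough to prove that, for $j\in I$ and at almost every $u\in M_j$,
\begin{equation}\label{eq:pointwise}
\sum_{i\in J}\left(1-P\one_{S_i}-P^*\one_{U_i}\right)\ge\tfrac4{15}|J|-(2t_j-\lambda_j)\,,\qquad\text{where }J=\{i\in I_0\mid u\in Y_i\}\,.
\end{equation}
This is clear if $J$ is empty, because $\lambda_j\le2t_j$. Otherwise fix $l\in J$, and note that $j\notin J$.

The sets $S_l$, $M_j\setminus S_l$ and $M_i\setminus S_l$, $i\in J\setminus\{l\}$, are disjoint. Each has measure above $3/5$, since there are no arrows inside $I$. They are contained in $S_l$, $M_j$ and $S_i$, respectively. By (\ref{eq:markov}),
\[
P\one_{M_j}+\sum_{i\in J}P\one_{S_i}\le1+\left(t_j-\tfrac35\right)+\tfrac25(|J|-1)\,.
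\]
Likewise, the sets $U_l$, $M_j$ and $M_i$, $i\in J\setminus\{l\}$, are disjoint, and $\mu(U_i\setminus M_i)\le1/3$. Hence
\[
P^*\one_{M_j}+\sum_{i\in J}P^*\one_{U_i}\le1+\tfrac13(|J|-1)\,.
\]
Adding the two bounds shows that the left side of (\ref{eq:pointwise}) is at least $\frac4{15}|J|+\lambda_j-t_j-\frac23$. Since $t_j>2/3$, this proves (\ref{eq:pointwise}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:packing}]
For $i\in I$, let $F_i$ be the set of points that lie outside $\bigcup_{j\in I}M_j$ and whose fiber does not meet $M_i$. Define
\[
p_i=\one_{M_i}+\tfrac12\lambda_i\one_{F_i}\,.
\]
By (\ref{eq:markov}), $\sum_i\lambda_i\le2$, and the sum of $\lambda_i$ over a fiber is $2t_i\le2$. The definition is equivariant, so $(p_i)_{i\in I}$ is a packing. Moreover,
\begin{equation}\label{eq:p-value}
2\langle p_i,Pp_i\rangle\ge2e(M_i,M_i)+\int_{F_i}\lambda_i^2\,.
\end{equation}

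For $i\in I_0$, put $X_i=U_i\setminus M_i$. Then $X_i\subset F_i$ and $\mu(X_i)+\mu(Y_i)=a_i<1/3$. Hence
\[
\partial U_i-b_i=\mu(X_i)-e(X_i,X_i)-\int_{X_i}\lambda_i\ge\tfrac23\mu(X_i)-\int_{X_i}\lambda_i\,.
\]
Every real $\lambda$ satisfies $\lambda^2\ge\frac54\lambda-\frac12$. Therefore
\[
\int_{F_i}\lambda_i^2\ge\tfrac13\mu(X_i)-\tfrac54(\partial U_i-b_i)\ge\tfrac13\mu(X_i)+\tfrac54(\partial S_i-\partial U_i)-\tfrac54\Delta_i\,.
\]
Sum over $I_0$, and apply Lemma \ref{lem:overlap} and then the second bound in (\ref{eq:Delta}):
\[
\sum_{i\in I}\left(\int_{F_i}\lambda_i^2+\tfrac52s_i\right)\ge\sum_{i\in I_0}\left(\tfrac13a_i-\tfrac54\Delta_i\right)\ge\tfrac12\sum_{i\in I_0}a_i(5a_i-1)\,.
\]
Combine this with (\ref{eq:p-value}) and (\ref{eq:core-value}), recalling that the last term of (\ref{eq:core-value}) is nonnegative for $i\in I\setminus I_0$. The value of the packing is at least
\[
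\tfrac92\sum_{i\in I}D_i+\tfrac92\sum_{i\in I_0}\Delta_i\,.
\]
By (\ref{eq:pay}), this is at least $\frac92\sum_{i\in\calC}D_i$, as required.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{The number of added points}\label{sec:points}

Here we prove Theorem \ref{thm:points}. Its negative part is a consequence of \cite[Theorem 1.1]{BC}. That theorem provides a function $\ZZ/(n+1)\ZZ\to\Sym(n)$ of uniform defect at most $2/n$, whose uniform distance from every homomorphism into $\Sym(n)$ is at least $\frac12-\frac1n$. If $c<1/2$, then the bound on $N$ forces $N=n$, and so no $C$ works for all $n$.

For the positive part, keep the notation of Section \ref{sec:stable}. Fix $0<\theta\le1/4$, and let $I=\{i\in\calC\mid b_i\le\theta^3\}$. The packing $(\one_{M_i})_{i\in I}$ has value
\[
\sum_{i\in I}(1-2a_i-2b_i)\ge\sum_{i\in I}(1-5b_i)\ge\sum_{x\in[n]}\left(1-\theta^{-3}\partial T_x\right)=n-\theta^{-3}\delta n\,,
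\]
because the sections $T_x$ with $\partial T_x\le\theta^3$ lie in distinct classes of $I$. By Lemmas \ref{lem:glue} and \ref{lem:round}, there is a homomorphism $h$ with $d_\infty(f,h)\le(\theta^{-3}+1)\defect_\infty(f)$ and $N=\max\{n,|I|\}$. The theorem follows from the next lemma by taking $\theta$ small.

\begin{lem}
$|I|-n\le\left(\frac12+O(\theta)\right)\delta n$, where the implied constant is absolute.
\end{lem}

\begin{proof}
Assume that $|I|>n$. For $i\in I$, let $V_i=\{u\mid k_i(u)>1-\theta\}$. By (\ref{eq:markov}), these are disjoint partial sections. They are clopen, since $k_i$ is continuous and takes finitely many values. Let $V_0$ be the complement of their union, and put $v_i=\mu(V_i)$ for $i\in I\cup\{0\}$. For $i\in I$ we have $\int_{M_i}(1-k_i)=b_i$, so
\[
0\le1-v_i\le a_i+b_i/\theta\le2b_i/\theta\le2\theta^2\,.
\]
Together with Lemma \ref{lem:count}(ii), this gives
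\begin{equation}\label{eq:v0}
|I|-n=\sum_{i\in I}(1-v_i)-v_0\qquad\text{and}\qquad v_0\le\sum_{i\in I}(1-v_i)\le3\delta n/\theta\,.
\end{equation}

For $i\in I\cup\{0\}$, put $q_i=P^*\one_{V_i}$. Then $\sum q_i=1$, $0\le q_i\le v_i$ and $\int q_i=v_i$. Let $G=\sum_{i\in I\cup\{0\}}q_i(1-q_i)$, and note that $G\ge2q_i(1-q_i)$ for each $i$. At any given point, at most one $i\in I$ has $q_i>1/2$, and for it $q_i(1-v_i)\le G/2$. For the other $i\in I$, we have $q_i(1-v_i)\le4\theta^2q_i(1-q_i)$. Summing and integrating,
\begin{equation}\label{eq:G-lower}
(1-2\theta^2)\sum_{i\in I}(1-v_i)\le\sum_{i\in I}v_i(1-v_i)\le\left(\tfrac12+4\theta^2\right)\int G\,.
\end{equation}

Now let $i\in I$ and $u\in V_i\cap\Omega_0$. On $V_j$, $j\in I\setminus\{i\}$, we have $P\one_{T_u}\le k_i+\mu(T_u\setminus M_i)\le2\theta$, and so $P\one_{T_u}\le\frac{2\theta}{1-2\theta}(1-P\one_{T_u})$ there. Also, $e(V_i,T_u)=Pq_i(u)$. Splitting $T_u$ along the sets $V_j$ gives
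\[
1-\partial T_u=\int_{T_u}P\one_{T_u}\le Pq_i(u)+P\one_{V_0}(u)+\frac{2\theta}{1-2\theta}\,\partial T_u\,.
\]
Integrate over $u\in V_i$, and sum over $i\in I$. Since $\int_{V_i}(1-Pq_i)=\int q_i(1-q_i)$ and $\int q_0(1-q_0)\le v_0$, we obtain from (\ref{eq:delta}) that
\[
\int G\le2v_0+\frac{\delta n}{1-2\theta}\,.
\]
By (\ref{eq:G-lower}) and (\ref{eq:v0}), $|I|-n\le(\frac12+O(\theta))\delta n+O(\theta^2)v_0\le(\frac12+O(\theta))\delta n$.
\end{proof}

\section{Counterexamples for smaller constants: cyclic groups and $\SL_3$}\label{sec:examples}

In this section $\delta$ is a fixed positive number, and $o(1)$ refers to a prime $q$ tending to infinity. We construct functions of defect at most $\delta+o(1)$. Theorems \ref{thm:uniform-sharp} and \ref{thm:mean-sharp} follow by running the constructions with a slightly smaller $\delta$.

We use the following observation twice. Suppose that $\sigma\in\Sym(n)$, $\tau\in\Sym(N)$, and $\tau$ moves at least $r$ more points than $\sigma$. Then there are at least $r$ disagreements and at most $n$ agreements, so
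\begin{equation}\label{eq:support}
N\,d^H(\sigma,\tau)\ge r\qquad\text{and}\qquad d^H(\sigma,\tau)\ge\frac r{n+r}\,.
\end{equation}

\subsection{Proof of Theorem \ref{thm:mean-sharp}}

Coppersmith's example is defined on a cyclic group whose order is a power of $3$. We adapt it to a group of prime order, which has no small nontrivial actions.

Let $\delta\le2/9$, let $q=3L+1$ be prime, and put $\Gamma=\ZZ/q\ZZ$ and $X=\{0,3,\dots,3(L-1)\}\subset\Gamma$. Every element of $\Gamma$ other than $-2$ can be written uniquely as $x+d$, with $x\in X$ and $d\in\{-1,0,1\}$. Put $\pi(x+d)=x$. For $g\in\Gamma$, the map $x\mapsto\pi(x+g)$ is defined at all but at most one point of $X$. It is injective, because no two points of $X$ differ by $\pm1$ or $\pm2$. Let $f(g)$ be its extension to a permutation of $X$. Finally, add points fixed by every $f(g)$, to reach a total of $n=\lceil2L/(9\delta)\rceil$.

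Fix $x\in X$ and draw $g_1,g_2\in\Gamma$ at random. Then $u=x+g_2$ and $u'=x+g_1+g_2$ are independent and uniform. Outside an event of probability $O(1/q)$, the digits $d=u-\pi(u)$ and $d'=u'-\pi(u')$ are defined, and $f(g_1)f(g_2)x=\pi(u'-d)$ differs from $f(g_1+g_2)x=\pi(u')$ exactly when $|d'-d|=2$. This happens with probability $\frac29+o(1)$. Hence $\defect_1(f)=\delta+o(1)$.

Let $h\colon\Gamma\to\Sym(N)$ be a homomorphism, $N\ge n$. Each $x\in X$ is fixed by $f(g)$ for at most four values of $g$. So if $h$ is trivial, then $d_1(f,h)\ge(1-o(1))L/n=\frac92\delta-o(1)$. If $h$ is nontrivial, then for every $g\ne0$ the permutation $h(g)$ moves at least $q$ points, and (\ref{eq:support}) applies with $r=2L$. In both cases,
\begin{equation}\label{eq:mean-example}
\tfrac Nn\,d_1(f,h)\ge\tfrac92\delta-o(1)\qquad\text{and}\qquad d_1(f,h)\ge\min\left\{\tfrac92\delta,\frac{9\delta}{1+9\delta}\right\}-o(1)\,.
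\end{equation}
For $\delta\le1/9$, the minimum equals $\frac92\delta$.\qed

\subsection{Proof of Theorem \ref{thm:uniform-sharp}}

We spread the rounding errors by a random cocycle, so that every pair of group elements sees at most its share of them. A central element $z$ will see no errors at all. This leaves room to perturb $f(z)$ on further points, which accounts for the difference between $11/2$ and $9/2$.

Let $q\equiv10\pmod{27}$ be prime, so that $q-1$ is divisible by $9$ but not by $27$. Let $\Gamma=\SL_3(\FF_q)$, and let $z$ be a scalar matrix of order $3$. Let $Q$ be the set of lines through the origin in $\FF_q^3$. Its size $L=q^2+q+1$ is divisible by $3$.

\begin{lem}\label{lem:SL3}
Let $q$ be large. In every action of $\Gamma$ on a finite set, $z$ either acts trivially or moves at least $9L$ points.
\end{lem}

\begin{proof}
Since $z$ is central, it is enough to show that every subgroup $H$ of index below $9L$ contains $z$. We use the following consequence of the classification of the subgroups of $\mathrm{PSL}_3(\FF_q)$ by Mitchell \cite{Mitchell} (see also \cite{Bloom}): for prime $q$, a proper subgroup of $\SL_3(\FF_q)$ that acts irreducibly on $\FF_q^3$ has order $O(q^3)$.

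We have $|H|\ge(1-o(1))q^6/9$. So either $H=\Gamma$, or $H$ lies in the stabilizer $K$ of a line or a plane. In the second case $[\Gamma:K]=L$, so $[K:H]<9<q$. Every element of order $q$ in $K$ then acts trivially on $K/H$, and hence lies in $H$. These elements generate the normal subgroup $K_0\cong\FF_q^2\rtimes\SL_2(\FF_q)$ of $K$, and $K/K_0\cong\FF_q^\times$. A subgroup of $\FF_q^\times$ of index below $9$ has order divisible by $3$, so it contains all cube roots of unity. Therefore $zK_0\in H/K_0$, and $z\in H$.
\end{proof}

Fix a surjective homomorphism $\chi\colon\FF_q^\times\to\ZZ/9\ZZ$, and a nonzero vector $v_\ell$ on each line $\ell\in Q$. If $gv_\ell=\alpha v_{g\ell}$, put $c(g,\ell)=\chi(\alpha)$. Then
\[
c(g_1g_2,\ell)=c(g_1,g_2\ell)+c(g_2,\ell)\,.
\]
For scalar $g$ we have $c(g,\ell)\equiv0\pmod3$. Since $\chi$ is injective on the Sylow $3$-subgroup, $c(z,\ell)=\pm3$. Define $\rho\colon\ZZ/9\ZZ\to\ZZ/3\ZZ$ by $\rho(3y+d)=y$ for $d\in\{-1,0,1\}$.

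Let $\delta\le2/11$ and $n=\lceil2L/(3\delta)\rceil\ge\frac{11}3L$. Split $[n]$ into three parts, and define $f$ on each of them as follows.
\begin{itemize}
\item On $X_1=Q\times\ZZ/3\ZZ$, put $f(g)(\ell,y)=(g\ell,\,y+\rho(c(g,\ell)))$.
\item On a set $X_2$ of size $\frac23L$, let $f(z)$ be a permutation without fixed points, and let $f(g)$ be the identity for $g\ne z$.
\item On the remaining points, let every $f(g)$ be the identity.
\end{itemize}

\begin{lem}
For large $q$, the vectors $v_\ell$ can be chosen so that $\defect_\infty(f)\le\delta+o(1)$.
\end{lem}

\begin{proof}
The permutations $f(g_1g_2)$ and $f(g_1)f(g_2)$ disagree at $(\ell,y)\in X_1$ if and only if
\begin{equation}\label{eq:carry}
c(g_1,g_2\ell)\equiv c(g_2,\ell)\not\equiv0\pmod3\,.
\end{equation}
If one of $g_1$, $g_2$ and $g_1g_2$ is scalar, then (\ref{eq:carry}) never holds. In this case all disagreements lie in $X_2$, and there are at most $\frac23L$ of them.

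Suppose that none of the three is scalar. Then there are no disagreements in $X_2$. Choose the $v_\ell$ independently and uniformly at random. A nonscalar matrix fixes at most $q+2$ lines. So for all but $3(q+2)$ lines $\ell$, the lines $\ell$, $g_2\ell$ and $g_1g_2\ell$ are distinct. For such $\ell$, the values $c(g_2,\ell)$ and $c(g_1,g_2\ell)$ are independent and uniform, and (\ref{eq:carry}) has probability $2/9$.

Changing a single vector changes the number of solutions $\ell$ of (\ref{eq:carry}) by at most $3$. By the bounded differences inequality \cite{McDiarmid}, this number exceeds its mean by $q^{3/2}$ with probability at most $\exp(-2q^3/(9L))\le e^{-q/9}$. There are fewer than $q^{16}$ pairs $(g_1,g_2)$. So for some choice of the vectors, every pair has at most $(\frac29+o(1))L$ solutions, and hence at most $(\frac23+o(1))L$ disagreements.
\end{proof}

The permutation $f(z)$ moves exactly the $\frac{11}3L$ points of $X_1\cup X_2$. Let $h\colon\Gamma\to\Sym(N)$ be a homomorphism, $N\ge n$. If $h(z)=\id$, then $d^H(f(z),h(z))\ge\frac{11L}{3n}=\frac{11}2\delta-o(1)$. Otherwise, Lemma \ref{lem:SL3} shows that (\ref{eq:support}) applies with $r=9L-\frac{11}3L=\frac{16}3L$. In both cases,
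\begin{equation}\label{eq:uniform-example}
\tfrac Nn\,d_\infty(f,h)\ge\tfrac{11}2\delta-o(1)\qquad\text{and}\qquad d_\infty(f,h)\ge\min\left\{\tfrac{11}2\delta,\frac{8\delta}{1+8\delta}\right\}-o(1)\,.
\end{equation}
The minimum equals $\frac{11}2\delta$ for $\delta\le5/88$, and in particular for $\delta\le1/18$.\qed

\end{document}
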